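\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Fluctuation-Induced Multistability of Fermionic Atoms in a Dissipative Cavity at Finite Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubbard fermions in a lossy cavity are known to have two stable self-organized states when their temperature is set by the cavity fluctuations. For large systems this rests on an expansion to second order in the tunneling $J$. We analyze the same steady-state equations without that truncation, with error bounds that are uniform in the system size. For any $J$, positive detuning and linewidth, and in any dimension, we prove that a strong interaction $U$ produces at least three stable states. The new state is cooled by a two-hop resonance. It brings the onset of bistability down to $1/\sqrt2$ of the pump strength predicted so far. Three-hop resonances raise the count to at least four in one dimension and five in higher dimensions if the cavity line is narrow. We obtain the upper boundaries of multistability in closed form and find that they depend on the dimension.
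\end{abstract}
\maketitle

A system with several stable states remembers how it was prepared, so the number of these states is one of its basic properties. For atoms in a pumped optical cavity this number is usually obtained from mean-field theory~\cite{Ritsch,Mivehvar}. That theory leaves the temperature of the atoms undetermined. Bezvershenko \emph{et al.}\ showed that in a large system the temperature is fixed by a slow exchange of energy with the fluctuations of the cavity field~\cite{Bezvershenko}.

Tolle \emph{et al.}\ discovered that this exchange can make the Fermi-Hubbard model bistable~\cite{Tolle1}. Their equations for the thermodynamic limit are of second order in the tunneling $J$. These equations contain one interaction resonance and give two stable self-organized states in every dimension. The lower boundary of the bistable region was estimated analytically and the upper one was found numerically. Further solutions appeared in chains of eight sites and were attributed to their finite size. Reference~\cite{Tolle2} uses the same tools to study half filling and cooling resonances. The most recent work extends the effect to spins and bosons~\cite{Tolle3}. It supports the effect by simulations of short chains and by rate equations that need no thermal assumption but are again of second order in $J$. It reports several bistable regions for bosons and a single one for fermions. The thermal assumption itself has been examined at weak interaction in Ref.~\cite{Sueiro}.

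Here we keep the exact thermal state and the exact spectral function of the interacting atoms. We prove that the bistability exists at finite tunneling for systems of any size. We also prove that the second-order theory misses stable states and misplaces the onset at strong interaction, which is the regime it was designed for. The cause is correlated tunneling of two or three atoms. Such fractional resonances are familiar from driven double wells~\cite{Teichmann}, and the two-hop condition is already marked next to the eight-site data in Fig.~2 of Ref.~\cite{Tolle1}. We show that these resonances create steady states of their own in the thermodynamic limit, and we determine which ones do so.

We use the model and the approximations of Refs.~\cite{Bezvershenko,Tolle1}, with $\hbar=k_B=1$. The atoms live on a periodic hypercubic lattice with $V=L^d$ sites, where $L\ge10$ is even, and with sublattices $A$ and $B$. A cavity field $\lambda$ gives them the Hamiltonian
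\begin{equation}
H=K+UD-h\Delta,\qquad h=g\lambda .
\end{equation}
Here $K$ is the nearest-neighbor hopping with amplitude $J>0$, $D$ counts doubly occupied sites (doublons), $\Delta=N_A-N_B$, and $g$ is the pump strength. The cavity has detuning $\delta>0$ and loss rate $\Gamma=2\kappa>0$. The atoms are in the Gibbs state of $H$ at temperature $T=1/\beta$, and a chemical potential $\mu$ fixes the mean density $n$. Let $E_a$ and $p_a$ be the energies and weights of the eigenstates, and let $\omega_{ba}=E_b-E_a$. A steady state solves the self-consistency condition and has no net energy transfer,
\begin{gather}
h=Gm,\qquad m=\frac{\langle\Delta\rangle}{V},\qquad G=\frac{2g^2\delta}{\delta^2+\kappa^2},\label{sc}\\
\dot E\equiv\frac{g^2\Gamma}{V}\sum_{a,b}p_a|\Delta_{ba}|^2\frac{\omega_{ba}}{(\omega_{ba}+\delta)^2+\kappa^2}=0 .\label{et}
\end{gather}
We count only self-organized solutions with $h>0$. We call a solution \emph{stable} if it attracts both the fast field, $G\,\partial_hm<1$, and the slow flow of the temperature along the solutions of Eq.~\eqref{sc}. Appendix~D relates this to the criterion of Ref.~\cite{Tolle1}.

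The mechanism becomes visible when Eq.~\eqref{et} is written in terms of the spectral measure $\nu$ of the current $I=[K,\Delta]$. One finds $\dot E=g^2\Gamma(\cH-2\delta\,\cC)$, with the heating and cooling integrals
\begin{equation}
\cH=\int\frac{\omega^2+\delta^2+\kappa^2}{\cD(\omega)}\,\frac{\tanh(\beta\omega/2)}{\omega}\,d\nu,\qquad
\cC=\int\frac{d\nu}{\cD(\omega)} .\label{HC}
\end{equation}
Here $\cD(\omega)=[(\omega+\delta)^2+\kappa^2][(\omega-\delta)^2+\kappa^2]$. Its minimum $\cD_{\min}$ equals $\delta^2\Gamma^2$ for $\Gamma\le2\delta$. A generic single hop has a frequency of order $U$ and contributes only $J^2/U^4$ to $\cC$. A resonant process of $s$ hops contributes $J^{2s}/(U^{2s-2}\cD_{\min})$. At large $U$, two-hop resonances therefore dominate and three-hop resonances compete with single hops.

To state the results we introduce $v=n(1-n/2)$, the scaled field $x$ and the scaled pump power $\gamma$,
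\begin{equation}
x=\frac{2g\lambda}{U},\qquad \gamma=\frac{4\delta vG}{U^2}=\frac{8v\delta^2g^2}{(\delta^2+\kappa^2)U^2}.
\end{equation}
Single hops determine the function
\begin{equation}
\tau(x)=\frac{S_2(x)}{S_4(x)},\qquad
S_j(x)=\frac{1-v}{x^j}+\frac v2\left[\frac1{(1-x)^j}+\frac1{(1+x)^j}\right].\label{tau}
\end{equation}
It is continuous, vanishes at $x=0$ and $x=1$, and increases to infinity for $x>1$. Its maximum on $[0,1]$, called $\tau_*$, obeys $\tau_*<1<\tau(2)$. The two relevant scales of the pump strength are
\begin{equation}
g_1=\sqrt{\frac{U(\delta^2+\kappa^2)}{4n\delta}},\qquad
g[\gamma]=\frac U\delta\sqrt{\frac{\gamma\,(\delta^2+\kappa^2)}{8v}} .\label{scales}
\end{equation}
At $n=1/2$, $g_1$ is the large-$U$ form of the onset derived in Ref.~\cite{Tolle1}.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $d\ge1$, $0<n\le1/2$, $J,\delta,\Gamma>0$ and $0<\epsilon<1/2$. There is a $U_0$ such that the following holds for all $U\ge U_0$ and all $L$.}

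\emph{(a) There are at least two stable steady states whenever $(1+\epsilon)\,g_1/\sqrt2\le g\le(1-\epsilon)\,g[\tau_*]$.}

\emph{(b) There are at least three whenever $(1+\epsilon)\,g_1\le g\le(1-\epsilon)\,g[\tau(1/2)]$. They have $x<1/2$, $\,1/2<x<1/2+\epsilon$ and $x>1$, respectively.}
\medskip

The middle state in (b) is new. It is pinned to the resonance $4g\lambda\approx U$, where two atoms drop to the lower sublattice and pay for one doublon. Its threshold $g_1/\sqrt2$ is sharp, because $m\le n$ excludes $x\ge1/2$ at smaller $g$. Since $g_1\propto\sqrt U$ and $g[\gamma]\propto U$, the tristable window is wide. At large $U$ it covers a fixed fraction of the bistable window in (a).

For pump strengths of order $U$ we can also say where all the steady states lie. Let $\mathcal R=\{1/3,1/2\}$ for $d=1$ and $\mathcal R=\{1/3,1/2,2\}$ for $d\ge2$. Define
\begin{equation}
\tau^-_{1/2}=0,\qquad \tau_r^-=\frac{\tau(r)}{1+\alpha_rJ^4/\cD_{\min}}\quad(r=1/3,\,2).
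\end{equation}
The constants $\alpha_r>0$ depend only on $d$ and $n$ and are defined in Appendix~C.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $d\ge1$, $0<n<2$ and $J,\delta,\Gamma,\gamma>0$. Let $U\to\infty$, with $L$ depending on $U$ in any way.}

\emph{(a) Each point at which $\tau(x)-\gamma$ changes from negative to positive is a limit of stable steady states.}

\emph{(b) So is each $r\in\mathcal R$ with $\tau_r^-<\gamma<\tau(r)$.}

\emph{(c) Conversely, take any self-organized steady states for which $\beta U$ and $x$ stay bounded. Then $4\delta T/U^2\to\gamma$. Every limit point of $x$ either solves $\tau(x)=\gamma$ or is an $r\in\mathcal R$ with $\tau_r^-\le\gamma\le\tau(r)$.}

\begin{table}[h]
\caption{The cooling resonances that survive at large $U$. Only the first is contained in the theory of second order in $J$. The last column gives $\tau$ at quarter filling, $n=1/2$, where $\tau_*\approx0.269$.}
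\begin{ruledtabular}
\begin{tabular}{cclcc}
$x$ & hops & typical process & dimension & $\tau(x)$\\ \hline
$1$ & 1 & $|\up,\dn\rangle\to|\up\dn,0\rangle$ & any & $0$\\
$1/2$ & 2 & $|\up,0,\dn\rangle\to|0,\up\dn,0\rangle$ & any & $0.256$\\
$1/3$ & 3 & $|\up,0,\up\dn,\dn\rangle\to|0,\up\dn,0,\up\dn\rangle$ & any & $0.119$\\
$2$ & 3 & four single atoms on a star form two doublons & $d\ge2$ & $1.59$
\end{tabular}
\end{ruledtabular}
\end{table}

Theorem 2 has three consequences. First, take $\gamma<\min_{r\in\mathcal R}\tau(r)$. Since $\tau_r^-\to0$ as $\Gamma\to0$, a sufficiently narrow cavity line activates all resonances at once. Part (a) supplies one state below $x=1/3$ and one above $x=1$. Hence \emph{at least five stable states coexist for $d\ge2$, and at least four for $d=1$}.

Second, the states with $x<1$ end at $g_{\mathrm{bi},2}\simeq g[\tau_*]$. By Eq.~\eqref{scales} this boundary is linear in $U$ and independent of $\delta$ for $\delta\gg\Gamma$. Both trends were observed numerically in Ref.~\cite{Tolle1}.

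Third, this boundary is the end of multistability only in one dimension. For $d\ge2$ two stable states with $x>1$ coexist just below $g[\tau(2)]$, for every $J>0$. At quarter filling this is about $2.4$ times $g[\tau_*]$. If $\tau_2^->\tau_*$, the bistability disappears and then returns as the pump is increased. Above the last boundary, all states covered by part (c) converge to a single value of $x$.

The theorems are asymptotic, but the two-hop effect need not require extreme parameters. At high temperature its peak contribution to $\cC$, relative to that of single hops, is
\begin{equation}
\frac{16(2d-1)\,v(1-v)}{S_4(1/2)}\,\frac{J^2U^2}{\cD_{\min}} .\label{ratio}
\end{equation}
For the parameters of Ref.~\cite{Tolle1} ($n=1/2$, $U=40J$, $\delta=5J$, $\Gamma=3J$) this is about $2(2d-1)$. For the same parameters $g[\tau_*]\approx12.5J$, compared with the reported $14.45J$. These comparisons are only indicative, since we have not computed $U_0$.

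In summary, fermions in a lossy cavity have more stable states than single-hop theories predict, and their phase diagram depends on the dimension. Our results are theorems about Eqs.~\eqref{sc} and \eqref{et}. They inherit the two assumptions behind these equations, namely a thermal atomic state and a perturbative treatment of the atom-cavity fluctuations. The first assumption requires $V\to\infty$ to be taken before $U\to\infty$, because doublons relax very slowly at large $U$~\cite{Abanin}. This order of limits is why uniformity in $L$ matters. The lifetimes of the new states at finite size remain open. Extending the rate equations of Ref.~\cite{Tolle3} to correlated hops would be a natural way to find them.

\section*{Supplemental Material}

Throughout, $d,n,J,\delta,\Gamma$ are fixed and $U\to\infty$. We consider states with $\beta U$ and $x$ bounded, so that $\beta J=O(1/U)$. The positive constants $c,C$ and all error terms may depend on these bounds, but never on $L$.

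\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\subsection*{Appendix A: Energy transfer and thermal correlations at finite tunneling}

On operators modulo multiples of the identity, define the scalar product
\begin{equation}
(X,Y)=V^{-1}\left[\tfrac12\langle X^\dagger Y+YX^\dagger\rangle-\langle X^\dagger\rangle\langle Y\rangle\right],\qquad \|X\|^2=(X,X).
\end{equation}
The map $\cL=[H,\cdot\,]$ is self-adjoint for it, and $I=\cL\Delta$. Let $\nu$ be the spectral measure of $\cL$ in the vector $I$. It has weights $(p_a+p_b)|I_{ba}|^2/2V$ at $\omega_{ba}$. For $\omega=\omega_{ba}$,
\begin{equation}
\frac{p_a\,\omega}{(\omega+\delta)^2+\kappa^2}-\frac{p_b\,\omega}{(\omega-\delta)^2+\kappa^2}
=\frac{(p_a+p_b)\,\omega^2}{\cD(\omega)}\left[(\omega^2+\delta^2+\kappa^2)\frac{\tanh(\beta\omega/2)}{\omega}-2\delta\right].
\end{equation}
Symmetrizing Eq.~\eqref{et} in $a$ and $b$ therefore gives Eq.~\eqref{HC}. Put $\theta(s)=\tanh(s/2)/s\le1/2$, $\psi=\cD^{-1/2}$ and $\phi=\psi\,[(\omega^2+\delta^2+\kappa^2)\theta(\beta\omega)]^{1/2}$. Then
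\begin{equation}
\cC=\|\psi(\cL)I\|^2,\qquad \cH=\beta\,\|\phi(\cL)I\|^2 .
\end{equation}
The functions $\psi,\ \omega\psi,\ \omega^2\psi,\ \phi,\ \omega\phi$ are bounded and Lipschitz, uniformly for $\beta\le1$.

We call $X=\sum_jX_j$ \emph{local} if each $X_j$ is even in the fermion operators and supported within a fixed distance of site $j$. Its \emph{size} $|X|$ is the largest operator norm of the $X_j$. A subscript $0$ on a scalar product or norm refers to the product state with $J=0$ and the same $\beta h$, $\beta U$ and $n$.

\medskip\noindent\textbf{Lemma 1.} \emph{For local $X,Y$ we have $(X,Y)=(X,Y)_0+O(\beta J|X||Y|)$, and in particular $\|X\|\le C|X|$. The imbalance $m$ and any fixed number of its derivatives in $\beta h$ and $\beta U$ differ from their values at $J=0$ by $O(\beta J)$.}

\medskip\noindent\emph{Proof.} This is the standard expansion about the atomic limit~\cite{Ueltschi}. Take $|X|=|Y|=1$ and at first fix a bounded $\beta\mu$. Consider
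\[
\Xi=Z_0^{-1}\,\mathrm{Tr}\left(e^{sX}e^{s'Y}e^{-\beta(H-\mu N)}\right),
\]
where $Z_0$ is the partition function at $J=0$. Expand the first two exponentials in power series and the third in a Dyson series in $\beta K$. Even operators with disjoint supports commute and are uncorrelated in the product state. Hence $\Xi$ is the partition function of a gas of nonoverlapping polymers $P$, each a connected union of supports.

The on-site terms of $\beta(H-\mu N)$ are bounded, so imaginary-time evolution changes the norm of a bond term by a bounded factor. After summing over repetitions, a connected family of $k$ distinct local terms therefore contributes at most $(C\eta)^k$ to the polymer weight $w(P)$, where $\eta=\max(|s|,|s'|,|\beta J|)\le1$. This remains true for $\beta h,\beta U,\beta\mu$ in a small complex neighborhood of the real values. Each term overlaps a bounded number of others. Thus $\sum_{P\ni j}|w(P)|e^{|P|}\le1$ for every site $j$ if $\eta$ is small.

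Under this condition the Koteck\'y--Preiss theorem~\cite{KP} states that $\ln\Xi$ is analytic in the weights and $|\ln\Xi|\le V$. Since $\partial_s\partial_{s'}\ln\Xi=\langle XY\rangle-\langle X\rangle\langle Y\rangle$ at $s=s'=0$, Cauchy estimates give the claims at fixed $\beta\mu$. The atomic density has a positive derivative in $\beta\mu$, so the implicit function theorem transfers them to fixed $n$. \hfill$\square$

\medskip
In the product state, every configuration of a bounded set of sites has probability at least $c$. We use this for all lower bounds below.

\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}
\subsection*{Appendix B: Heating and cooling at strong interaction}

We sort operators by the changes they cause, as in the $t/U$ expansion~\cite{MacDonald}. Write $\cL=\cL_0+\cL_1$ with $\cL_1=[K,\cdot\,]$. An operator has \emph{label} $\ell=(p,q)$ if it changes $\Delta$ by $2p$ and $D$ by $q$. It is then an eigenvector of $\cL_0$ with frequency
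\begin{equation}
\omega_\ell=U(q-px).
\end{equation}
Labels add under commutators, and different labels are orthogonal for $(\cdot,\cdot)_0$. We write $X_\ell$ for the component of $X$ with label $\ell$, and $\Pi$ for the projection on the label $(0,0)$. We set $\cL_0^{-1}=0$ on that label. Projections on labels and $\cL_0^{-1}$ do not enlarge supports.

The hopping has six components $K_k$, with $p=\pm1$ and $q=0,\pm1$. The index $k$ always runs over these one-hop labels, and $I_k=-2pK_k$. A hop has $q=0$ when the two sites have equal occupation of the opposite spin. Hence, as $\beta U\to0$,
\begin{equation}
\|I_k\|_0^2\to\frac{\nu_0}2\times\begin{cases}1-v,&q=0,\\ v/2,&q=\pm1,\end{cases}\qquad \nu_0=8dJ^2v.\label{weights}
\end{equation}

The next lemma replaces the exact many-body spectrum by sharp lines, with a controlled error.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $x$ stay away from $0$ and $1$. If $X$ is local with label $\ell$ and $f$ is bounded and Lipschitz, then $\|f(\cL)X-f(\omega_\ell)X\|\le C_f|X|/U$.}

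\medskip\noindent\emph{Proof.} All $|\omega_k|\ge cU$. Put $X'=X-\sum_k\omega_k^{-1}[K_k,X]$. Since $[K_k,X]$ has frequency $\omega_\ell+\omega_k$,
\[
(\cL-\omega_\ell)X'=-\sum_k\omega_k^{-1}\cL_1[K_k,X].
\]
By Lemma 1, both $X-X'$ and $(\cL-\omega_\ell)X'$ have norm $O(|X|/U)$. By the spectral theorem, the norm in question is at most $2\sup|f|\,\|X-X'\|+\mathrm{Lip}(f)\,\|(\cL-\omega_\ell)X'\|$. \hfill$\square$

\subsubsection*{1. Away from the one-hop and two-hop resonances}

Let $x$ stay away from $0$, $1/2$ and $1$. Then every nonzero label of one or two hops has $|\omega_\ell|\ge cU$. Define the local operators
\begin{align}
X^{(1)}&=\cL_0^{-1}I,& Y^{(1)}&=\cL_0^{-2}I,\nonumber\\
X^{(2)}&=-\cL_0^{-1}\cL_1X^{(1)}+\Pi\cL_1Y^{(1)},& Y^{(2)}&=\cL_0^{-1}\big(X^{(2)}-\cL_1Y^{(1)}\big),\qquad W=\cL_1X^{(2)}.
\end{align}
Their sizes are $O(U^{-1})$ for $X^{(1)}$, $O(U^{-2})$ for $Y^{(1)},X^{(2)},W$, and $O(U^{-3})$ for $Y^{(2)}$. We have
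\[
\Pi\cL_1X^{(1)}=-2\sum_k\frac{p}{\omega_k}[K_{-k},K_k]=0,
\]
because the summand is odd under $k\to-k$. Also $\Pi(X^{(2)}-\cL_1Y^{(1)})=0$ by construction. Substitution now gives two exact identities,
\begin{equation}
I=\cL\big(X^{(1)}+X^{(2)}\big)-W,\qquad
I=\cL^2\big(Y^{(1)}+Y^{(2)}\big)-\cL\cL_1Y^{(2)}-W .
\end{equation}
Apply $\phi(\cL)$ to the first and $\psi(\cL)$ to the second. Use Lemma 2 with $f=\omega\phi$, $\omega^2\psi$ and $\psi$, and note that $\omega_k^2\psi(\omega_k)=1+O(U^{-2})$. With errors measured in the norm $\|\cdot\|$,
\begin{align*}
\phi(\cL)I&=\sum_k\phi(\omega_k)I_k+O(U^{-2}),\\
\psi(\cL)I&=\sum_k\omega_k^{-2}I_k-\sum_\ell\psi(\omega_\ell)W_\ell+O(U^{-3}).
\end{align*}
Components of $W$ with one-hop labels have $\psi=O(U^{-2})$ and can be absorbed in the error. Lemma 1 and the orthogonality of labels then give
\begin{align}
\cH&=\beta\Big[\sum_k\frac{\|I_k\|_0^2}{\omega_k^2}\,\theta(\beta\omega_k)+O(U^{-3})\Big],\label{Has}\\
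\cC&=\sum_k\frac{\|I_k\|_0^2}{\omega_k^4}+\sum_\ell\frac{\|W_\ell\|_0^2}{\cD(\omega_\ell)}+O(U^{-5}).\label{Cas}
\end{align}
These formulas hold uniformly through the three-hop resonances. Their error terms contain all higher orders in $J$.

\subsubsection*{2. On the one-hop and two-hop resonances}

\noindent\textbf{Lemma 3.} \emph{For large $U$ we have $\dot E<0$ at $h=J$, at $x=1/2$ and at $x=1$.}

\medskip\noindent\emph{Proof.} At $h=J$ or $x=1$, write $I=I'+I''$, where $I'$ contains the two labels with bounded frequency. Then $\|I'\|\ge c$ and $\|\cL I'\|\le C$. Each component of $I''$ has $|\omega_k|\ge U/2$ and $\|(\cL-\omega_k)I_k\|\le C$. The spectral projection of $\cL$ on a fixed interval $[-R,R]$ therefore maps $I$ to a vector of norm at least $c-C/R-O(1/U)$. Choosing $R$ large gives $\cC\ge c'>0$. On the other hand $\cH\le C\beta\to0$.

Now let $U-4h$ be bounded, and use $I=\cL X^{(1)}-\cL_1X^{(1)}$. Both $X^{(1)}$ and $\cL_1X^{(1)}$ have size $O(1/U)$, so $\cH=O(\beta U^{-2})=O(U^{-3})$. Let $\widetilde W$ be the part of $\cL_1X^{(1)}$ with labels $\pm(2,1)$. All its other nonvanishing components have frequencies of order $U$. Lemma 2 gives $\psi(\cL)I=-\psi(U-4h)\widetilde W+O(U^{-2})$, and so
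\begin{equation}
\cC=\frac{\|\widetilde W\|_0^2}{\cD(U-4h)}+O(U^{-3}).\label{Ctwo}
\end{equation}
Appendix C shows that $\|\widetilde W\|_0\ge c/U$. Hence cooling dominates. \hfill$\square$

\subsubsection*{3. Resonances can only add cooling}

\noindent\textbf{Lemma 4.} \emph{Let $\beta U^2\to4\delta/\gamma$ and $x\to x_\infty\ge0$, with $\tau(x_\infty)<\gamma<\infty$. Then $\dot E<0$ for large $U$.}

\medskip\noindent\emph{Proof.} Put $z=\omega/U$. Since $\theta\le1/2$, the integrand of $U^4(\cH-2\delta\cC)/2\delta$ is at most
\[
\frac{U^4}{\cD(\omega)}\left[\frac{\beta(\omega^2+\delta^2+\kappa^2)}{4\delta}-1\right].
\]
For $|z|\ge\eta$ this converges uniformly to $z^{-2}/\gamma-z^{-4}$. For $|z|<\eta$, with $\eta$ small and $U$ large, it is below $-1/(4\eta^4)$. For any $\Lambda>0$ it is thus bounded by $F(z)+o(1)$, where $F(z)=\max(z^{-2}/\gamma-z^{-4},-\Lambda)$ is bounded and Lipschitz.

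Because $\|(\cL-\omega_k)I_k\|\le C$, we have $\int F\,d\nu=\sum_kF(\omega_k/U)\|I_k\|_0^2+o(1)$. Let $U\to\infty$ and then $\Lambda\to\infty$. By Eq.~\eqref{weights} the bound tends to $\nu_0(S_2/\gamma-S_4)<0$, or to $-\infty$ if $x_\infty\in\{0,1\}$. \hfill$\square$

\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}
\subsection*{Appendix C: Amplitudes of the correlated hops}

Consider a sequence of hops from a configuration $i$ to a configuration $f$. Let $\varepsilon_j$ be the value of $UD-h\Delta$ after $j$ hops, measured from $\varepsilon_0=0$. Let $b_j$ be the decrease of $\Delta$ in hop $j$. On this hop $X^{(1)}$ equals $K$ times $s_j=b_j/(\varepsilon_j-\varepsilon_{j-1})$.

A two-hop path contributes the product of its hopping elements times $s_1-s_2$ to $\cL_1X^{(1)}$. For $\varepsilon_2=0$ this factor is $(b_1+b_2)/\varepsilon_1$. For labels other than the one-hop labels, $W$ coincides with $-\cL_1\cL_0^{-1}\cL_1X^{(1)}$. A three-hop path with $\varepsilon_3=0$ contributes to it the factor
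\[
-\frac{s_1-s_2}{\varepsilon_2}-\frac{s_2-s_3}{\varepsilon_1}=-\frac{b_1+b_2+b_3}{\varepsilon_1\varepsilon_2}.
\]
On resonance, therefore,
\begin{equation}
\widetilde W_{fi}=(\Delta_i-\Delta_f)\sum_{\rm paths}\frac{KK}{\varepsilon_1},\qquad
W_{fi}=(\Delta_f-\Delta_i)\sum_{\rm paths}\frac{KKK}{\varepsilon_1\varepsilon_2}.\label{paths}
\end{equation}
The squared norm $\|\cdot\|_0^2$ of such an operator is a sum of nonnegative terms over pairs $(i,f)$. One local pattern with nonzero amplitude, together with its translates, thus gives a lower bound that is uniform in $L$. In each pattern below, $i$ and $f$ determine the set of hops. The allowed orders differ only by exchanging hops that act on different fermion modes, so they all carry the same fermionic sign.

\subsubsection*{1. Two hops}

At $x=1/2$ take $|\up,0,\dn\rangle\to|0,\up\dn,0\rangle$ on adjacent sites $BAB$. Both orders have $\varepsilon_1=-U/2$, so $|\widetilde W_{fi}|=16J^2/U$. This proves the bound used in Lemma 3.

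The only other connected process with label $(2,1)$ is $|\dn,\up\dn,\up\rangle\to|\up\dn,0,\up\dn\rangle$ on $ABA$, and it has the same amplitude. Each pattern has $d(2d-1)V$ placements. At infinite temperature their probabilities add up to $v^2(1-v)/4$. Including the reverse processes, we get $\|\widetilde W\|_0^2=128\,d(2d-1)v^2(1-v)J^4/U^2$. Dividing Eq.~\eqref{Ctwo} by $\nu_0S_4(1/2)/U^4$ gives Eq.~\eqref{ratio}.

\subsubsection*{2. Three hops}

The operator $W$ consists of nested commutators of three bond terms. Each of its terms has odd $p$, conserves the particle number, and acts on a connected set of at most four sites. The number of singly occupied sites changes by $-2q$, so $|q|\le2$.

If $|q|=2$, all four sites change their occupation by one, two upward and two downward. With two sites on each sublattice, $\Delta$ would change by $0$ or $\pm4$, which contradicts odd $p$. The sites must therefore form a star with three leaves. This requires $d\ge2$ and gives $|p|=1$. Apart from $x=1$, the only possible resonances at $x>0$ are thus $\ell=\pm(3,1)$ at $x=1/3$ and, for $d\ge2$, $\ell=\pm(1,2)$ at $x=2$. Both occur, as we now check, with energies in units of $U$.

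At $x=1/3$ take $|\up,0,\up\dn,\dn\rangle\to|0,\up\dn,0,\up\dn\rangle$ on four collinear sites $BABA$. The hops are $\up:1\to2$, $\dn:3\to2$ and $\up:3\to4$, and all six orders are allowed. When performed first, they have $\varepsilon_1=-1/3$, $-4/3$ and $-1/3$. Every pair has $\varepsilon_2=-2/3$. Hence
\[
\sum_{\rm paths}\frac1{\varepsilon_1\varepsilon_2}=2\left(-3-\tfrac34-3\right)\left(-\tfrac32\right)=\tfrac{81}4\neq0 .
\]

At $x=2$ take a central site in $A$ with one $\up$ atom. Two opposite neighbors $j_1,j_2$ hold $\up$ and $\dn$, and a third neighbor $j_3$ holds $\dn$. In the final state the center and $j_2$ are doubly occupied. The hops are $a$ ($\up$, center to $j_2$), $b$ ($\up$, $j_1$ to center) and $c$ ($\dn$, $j_3$ to center). The Pauli principle forces $a$ to precede $b$. The orders $cab$, $acb$ and $abc$ have $(\varepsilon_1,\varepsilon_2)=(-1,1)$, $(3,1)$ and $(3,1)$. Hence
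\[
\sum_{\rm paths}\frac1{\varepsilon_1\varepsilon_2}=-1+\tfrac13+\tfrac13=-\tfrac13\neq0 .
\]

For $r=1/3$ and $r=2$ we define $\alpha_r$ by evaluating the resonant components at $x=r$ and infinite temperature,
\begin{equation}
\|W_\ell\|_0^2+\|W_{-\ell}\|_0^2=\alpha_rJ^4\,\nu_0S_4(r)/U^4 .
\end{equation}
This is a finite sum of local terms, independent of $L$. It is positive, except that $\alpha_2=0$ for $d=1$. The coefficients of $U^2W$ are continuous in $x$ near $r$, and nonresonant labels have $1/\cD\to0$. If $\beta U^2\to4\delta/\gamma$ with $0<\gamma<\infty$, Eqs.~\eqref{weights}, \eqref{Has} and \eqref{Cas} therefore give, for $x$ away from $0$, $1/2$ and $1$,
\begin{equation}
\frac{U^4(\cH-2\delta\cC)}{2\delta\nu_0}=\frac{S_2(x)}\gamma-S_4(x)-\frac{\alpha_{1/3}J^4S_4(1/3)}{\cD(U-6h)}-\frac{\alpha_2J^4S_4(2)}{\cD(2U-2h)}+o(1).\label{master}
\end{equation}

\setcounter{equation}{0}\renewcommand{\theequation}{D.\arabic{equation}}
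\subsection*{Appendix D: Self-consistency and stability}

Put $y=\beta h$ and $\chi=m/y$. Exchanging the sublattices shows that $\chi$ is even in $y$. For $h>0$, Eq.~\eqref{sc} reads $\beta G\chi=1$. For bounded $y$ and $\beta U$, Lemma 1 shows that $\chi$ lies between two positive constants. If $G/U\to\infty$, it follows that $\beta U\to0$, $y\to0$ and $\chi\to v$. Thus
\begin{equation}
c\le\beta G\le C,\qquad\text{and}\qquad \beta U^2\to4\delta/\gamma_\infty\quad\text{if }\gamma\to\gamma_\infty\in(0,\infty).\label{Tpin}
\end{equation}

\noindent\textbf{Lemma 5.} \emph{Let $h_*=x_*U/2$ with $x_*>0$ fixed. Assume either (a) $n\le1/2$ and $h_*\le(n-\eta)G$ for a fixed $\eta>0$, or (b) $G/U\to\infty$. For large $U$, Eq.~\eqref{sc} has a continuous curve of solutions $h(\beta)\in[0,h_*]$, $0<\beta\le\beta_*$, which starts at $h=0$ and ends at $h_*$. On this curve $\beta U$ is bounded, and $G\,\partial_hm<1$ wherever $h>0$.}

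\medskip\noindent\emph{Proof.} We first show that $\partial\chi/\partial(y^2)<0$ at $J=0$. A single site is empty, singly or doubly occupied with probabilities obeying $P_0P_2=\xi P_1^2/4$, where $\xi=e^{-\beta U}$. Write its density as $1-t$. Solving for the probabilities, we find that the inverse number variance is
\begin{equation}
Q(t)=\frac{1+1/R}{1-t^2},\qquad R=\sqrt{\xi+(1-\xi)t^2}.
\end{equation}
This is also the derivative of $\beta\mu$ with respect to the density. The sublattices have densities $n\pm m$, so
\begin{equation}
y=\frac12\int_{t_0-m}^{t_0+m}Q(t)\,dt,\qquad t_0=1-n .\label{ym}
\end{equation}
Differentiation gives
\begin{equation}
Q'(t)=\frac{(2R-1)(1+R)^2}{R^2}\cdot\frac tR\cdot\frac1{(1-t^2)^2}.
\end{equation}
For $t>0$ and $R>1/2$, all three factors are positive and nondecreasing in $t$, and the last has a positive derivative. For $t>0$ and $R\le1/2$ we have $Q'\le0$.

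If $n\le1/2$, then $t_0-m>0$ and $R(t_0)>t_0\ge1/2$. Hence $Q'(t_0+m)>Q'(t_0-m)$ and $Q''(t_0)>0$. By Eq.~\eqref{ym}, $y/m$ then has a positive derivative in $m^2$, which is the claim. For arbitrary $n$ the same holds near $\beta U=y=0$, where $Q=2/(1-t^2)$ is strictly convex. By compactness and Lemma 1, the claim persists at finite $J$ for large $U$. It implies $G\,\partial_hm<Gm/h=1$ on every solution with $h>0$.

Next we find a $\beta_1=O(1/U)$ with $\beta_1G\chi>1$ at $h=h_*$. In case (b), take $\beta_1=2/(vG)$. In case (a), we have $Q\le1/[t(1-t)]$. By Eq.~\eqref{ym}, the atomic imbalance then exceeds $n-\eta/2$ at some $y_*$ that is independent of $\beta U$. Take $\beta_1=y_*/h_*$.

Let $\beta_*<\beta_1$ be the first value at which $\beta G\chi=1$ for $h=h_*$. For $\beta\le\beta_*$, the function $\beta G\chi$ decreases strictly in $h$. Let $h(\beta)$ be the unique point of $(0,h_*]$ where it equals one, and put $h(\beta)=0$ if there is none. This curve has the stated properties. \hfill$\square$

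\medskip
We now turn to the slow flow. Let $f(T,h)$ be the free energy per site at density $n$, plus $h^2/2G$. On the curve, $f_h=0$ and $f_{hh}=1/G-\partial_hm>0$. The entropy per site $s=-f_T$ thus satisfies
\[
\frac{ds}{dT}=-f_{TT}+\frac{f_{Th}^2}{f_{hh}}>0 .
\]
Since $T\dot s=\dot E/V$, the temperature moves in the direction given by the sign of $\dot E$. A steady state attracts this flow when $\dot E$ changes from negative to positive with increasing $\beta$.

\medskip\noindent\textbf{Lemma 6.} \emph{Let $0<h_1<h_2\le h_*$. Suppose that on the curve $\dot E<0$ whenever $h=h_1$, and $\dot E>0$ whenever $h=h_2$. Then there is a stable steady state with $h_1<h<h_2$.}

\medskip\noindent\emph{Proof.} Take the first $\beta$ with $h=h_2$ and the last earlier $\beta$ with $h=h_1$. Between them $h_1\le h\le h_2$. At finite $L$, $\dot E$ is real analytic on this part of the curve. It therefore has finitely many zeros, and at one of them it changes from negative to positive. \hfill$\square$

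\medskip
Reference~\cite{Tolle1} instead requires $G\,dm/dh<1$, with $\beta$ following $h$ along $\dot E=0$. The chain rule gives $1-G\,dm/dh=(1-G\,\partial_hm)\,(d\dot E/d\beta)/\partial_\beta\dot E$, where $d\dot E/d\beta$ is taken along our curve. The two criteria thus agree at simple zeros with $\partial_\beta\dot E>0$, that is, when the temperature is stable at fixed field.

\setcounter{equation}{0}\renewcommand{\theequation}{E.\arabic{equation}}
\subsection*{Appendix E: Emergence of the multistable solutions}

\subsubsection*{1. Properties of $\tau$}

By Eq.~\eqref{tau}, $\tau$ is a weighted mean of $x^2$, $(1-x)^2$ and $(1+x)^2$. Hence $\tau(2)>1$ and $\tau\to\infty$ as $x\to\infty$. For $0<x<1$,
\[
S_4-S_2=(1-v)\frac{1-x^2}{x^4}+\frac{vx}2\left[\frac{2-x}{(1-x)^4}-\frac{2+x}{(1+x)^4}\right]>0,
\]
so $\tau_*<1$. For $x>1$, let $\bar S_j$ be $S_j$ with $1-x$ replaced by $x-1$. Then $\tau'S_4^2=4\bar S_2\bar S_5-2\bar S_3\bar S_4>0$, because $\bar S_j$ is log-convex in $j$.

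\subsubsection*{2. Proof of Theorem 1}

If the theorem failed, there would be a sequence of counterexamples with $U\to\infty$. After passing to a subsequence, $\gamma\to\gamma_\infty$, with $\gamma_\infty<\tau_*$ in case (a) and $\gamma_\infty<\tau(1/2)$ in case (b).

On the curve of Lemma 5 we have $\dot E<0$ at $h=J$, $x=1/2$ and $x=1$, by Lemma 3. We have $\dot E>0$ at any fixed $x\notin\{1/3,1/2,1,2\}$ with $\tau(x)>\gamma_\infty$. For $\gamma_\infty>0$ this follows from Eqs.~\eqref{master} and \eqref{Tpin}. For $\gamma_\infty=0$, Eqs.~\eqref{Has} and \eqref{Tpin} give $U^4\cH\ge c/\gamma\to\infty$, while Eq.~\eqref{Cas} gives $U^4\cC=O(1)$.

It remains to list points of alternating sign, starting with cooling at $h=J$.
\begin{itemize}
\item Case (a), $\gamma_\infty=0$. Use $x=1/4,\ 1/2,\ (1+\epsilon)/2$. Since $G\ge(1+\epsilon)^2U/4n$, Lemma 5(a) shows that the curve reaches the last point.
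\item Case (a), $\gamma_\infty>0$. Use a nonresonant point of $(0,1)$ with $\tau>\gamma_\infty$, then $x=1$, then a large $x$. Lemma 5(b) applies.
\item Case (b). Choose nonresonant $x_1<1/2<x_2<1/2+\epsilon$ with $\tau(x_1),\tau(x_2)>\gamma_\infty$, and use $x_1,\ 1/2,\ x_2,\ 1,\ x_3$. If $\gamma_\infty>0$, take $x_3$ large and use Lemma 5(b). Otherwise take $x_3=1+\epsilon$, which is reached by Lemma 5(a) because $G\ge(1+\epsilon)^2U/2n$.
\end{itemize}
Lemma 6 gives two stable states in case (a), and three in the stated intervals in case (b). This contradicts the choice of the sequence. \hfill$\square$

\subsubsection*{3. Proof of Theorem 2}

Here $G\propto U^2$, so Lemma 5(b) and Eq.~\eqref{Tpin} apply.

For (a), Lemma 4 gives cooling just below the crossing, and Eq.~\eqref{master} gives heating at nonresonant points just above it. Lemma 6 places a stable state in between, arbitrarily close to the crossing.

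For (b), Eq.~\eqref{master} gives heating at $x=r+\eta$ for every small fixed $\eta>0$, because $\tau(r)>\gamma$. At $r=1/2$, Lemma 3 gives cooling. At $r=1/3$ or $r=2$, choose $h=rU/2+O(1)$ so that the resonant frequency minimizes $\cD$. The right side of Eq.~\eqref{master} then tends to $S_2(r)(1/\gamma-1/\tau_r^-)<0$. Lemma 6 again applies.

For (c), the temperature follows from Eq.~\eqref{Tpin}. Let $x_\infty$ be a limit point of $x$. Lemma 4 gives $\tau(x_\infty)\ge\gamma$. This excludes $x_\infty=0$ and $x_\infty=1$ and settles the case $x_\infty=1/2$. In all other cases the right side of Eq.~\eqref{master} must vanish. If $x_\infty\notin\mathcal R$, this means $\tau(x_\infty)=\gamma$. If $x_\infty=r\in\mathcal R$, it implies $\gamma\ge\tau_r^-$, since $\cD\ge\cD_{\min}$. \hfill$\square$

\end{document}
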